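\documentclass[prb,twocolumn,aps,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Levitation of extended states and the weak-field critical line in the $p$-$q$ network model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $p$-$q$ model of the weak-field quantum Hall effect, in which two counterpropagating Chalker-Coddington (CC) networks are coupled by backscattering with probability $p$. We show that backscattering enters the overlap of the coupled and decoupled scattering matrices exactly as an imaginary frequency. Using this identity, we prove the main features of the phase diagram for the single-channel quantum network at any anisotropy. There are localized phases with Hall conductances $-1$, $0$ and $1$, and a connected set of extended states runs from the strong-field limit to the point of zero field and zero backscattering. A Hall plateau survives as long as $p$ is below a constant times the inverse localization area of the CC network. Hence the crossover exponent of the critical line obeys $\phi\le2\nu$. In the anisotropic limit at strong field the bound on $p$ is attained up to a constant. We also treat related two-channel networks and a three-dimensional stack of CC layers.
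\end{abstract}

\maketitle

\section{Introduction}

The localized phases of a disordered two-dimensional electron gas are labeled by an integer Hall conductance, and extended states separate them [\onlinecite{EM}]. In a strong magnetic field the transition between two such phases is described by the network of Chalker and Coddington (CC) [\onlinecite{CC}]. According to numerical studies, its localization length diverges with an exponent $\nu\approx2.6$ [\onlinecite{SO}].

Much less is known in weak fields. Khmelnitskii [\onlinecite{Khm}] and Laughlin [\onlinecite{Lau}] predicted that extended states persist as the field is removed, levitating to ever higher energies. A microscopic setting for this scenario is the $p$-$q$ model of Mkhitaryan, Kagalovsky and Raikh [\onlinecite{MKR}]. Here $p$ is a backscattering probability, which decreases with energy, and $\gamma=2q-1$ measures the field.

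Bhardwaj, Mkhitaryan and Gruzberg [\onlinecite{BMG}] mapped the anisotropic limit of this model to a superspin ladder and then, for many channels, to a sigma model. They found three localized phases. The critical lines of their sigma model miss the point $p=\gamma=0$. That the true lines reach it was argued from an analogy with su(2) spin ladders and from coupled sigma models. Near this point they wrote
\begin{equation}
p_c\propto|\gamma|^{\phi},\qquad \phi=\nu y_\perp ,
\label{phi}
\end{equation}
leaving the eigenvalue $y_\perp$ of the interlayer coupling undetermined.

Existing estimates of $\phi$ vary. The levitation scenario suggests $\phi=1$, while three classical percolation limits of the model give $\phi\approx2.0$, $2.3$ and $2.5$ [\onlinecite{OSMR}]. For related systems, scaling arguments of Chalker and Dohmen [\onlinecite{CD}] and of Ostrovsky, Gornyi and Mirlin [\onlinecite{OGM}] amount to $\phi=2\nu$. These arguments treat the coupling in the lowest order. Higher orders contain higher moments of the local density of states, which grow with the system size because critical states are multifractal.

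On the rigorous side, the fractional moment method [\onlinecite{AM},\onlinecite{ASFH}] gives localization of the CC network and of more general networks near their fully reflecting limits [\onlinecite{ABJ},\onlinecite{JSW}]. Index arguments give edge currents [\onlinecite{ABJ2}] and force delocalization between different Hall phases [\onlinecite{GKS}]. These works do not address the critical line of coupled networks.

In this paper we derive an identity that compares coupled and decoupled networks to all orders in $p$. We use it to prove the existence of the three phases, the levitation of extended states to the point $p=\gamma=0$, and a lower bound on $p_c$ that implies $\phi\le2\nu$. We need no anisotropic limit, large number of channels or scaling hypothesis. We do not prove the opposite inequality $\phi\ge2\nu$.

Section \ref{sec:model} defines the model and states the results. The identity is derived in Sec.~\ref{sec:identity} and applied to the phase diagram in Sec.~\ref{sec:diagram}. Section \ref{sec:related} treats related networks, and Sec.~\ref{sec:concl} lists what remains open. Proofs of the auxiliary estimates are in the Appendices.

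\section{The $p$-$q$ model and its localized phases}
\label{sec:model}

\subsection{The network}

The vertices of the network are the points $(x,\tau)\in\mathbb Z^2$ with $x+\tau$ even, and links join diagonal neighbors. The links between $x=n$ and $x=n+1$ form a zigzag column. It carries an up-going wire $u_n$ and a down-going wire $d_n$. Pairs of wires meet at nodes with scattering matrices
\begin{equation}
\begin{pmatrix}\sqrt{1-t^2}&t\\-t&\sqrt{1-t^2}\end{pmatrix},
\label{node}
\end{equation}
where $t^2$ is the probability of changing wires.

Every vertex with $x=n+1$ holds an $A$ node, which couples $u_n$ to $d_{n+1}$ with $t^2=a$, and a $B$ node, which couples $d_n$ to $u_{n+1}$ with $t^2=b$. The middle of every link holds a $P$ node, which couples $u_n$ to $d_n$ with $t^2=p$. There is one $P$ node per unit area.

A piece of wire between consecutive nodes is called a channel. Each channel carries an independent, uniformly distributed phase, which we attach to the node it leaves. Angular brackets denote the average over these phases.

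As in Ref.~[\onlinecite{BMG}], we put
\begin{equation}
a=J(1+\gamma),\quad b=J(1-\gamma),\quad J=\epsilon/2,\quad J_\perp=2p,
\end{equation}
with $0<\epsilon\le1$. The original model has $\epsilon=1$. The superspin ladder, with exchange constants $J(1\pm\gamma)$ and $J_\perp$, is the limit $\epsilon\to0$ at fixed $J_\perp/J$.

At $p=0$ the network splits into two CC layers. Layer 1 consists of $u_n$ with odd $n$ and $d_n$ with even $n$. Layer 2 is its translate by $(1,1)$.

\subsection{Localized and extended points}

Tile the plane by cells $[iL_x,(i+1)L_x)\times[jL_\tau,(j+1)L_\tau)$, with $L_x$ and $L_\tau$ even. Keep only the nodes in the ring of eight cells surrounding one cell, and attach ideal leads to all cut channels. Let $t$ be the transmission matrix from the inner to the outer boundary. The Landauer conductance of the ring is $g=\|t\|^2$, where $\|t\|^2=\tr t^\dagger t$. We define
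\begin{equation}
f(L_x,L_\tau)=\av{g^{1/4}}.
\end{equation}
In Appendix \ref{app:crit} we prove that for every integer $k\ge1$
\begin{equation}
f(kL_x,kL_\tau)\le\frac{k^2}{45}\,\big[45f(L_x,L_\tau)\big]^k .
\label{crit}
\end{equation}

We call a parameter point \emph{localized} if $f<1/45$ for some cell, and \emph{extended} otherwise. At an extended point $\av g\ge45^{-4}$ for rings of every size. The localization length, defined by
\begin{equation}
\xi^{-1}=\liminf_{L\to\infty}\big[-L^{-1}\ln f(L,L)\big],
\end{equation}
is finite exactly at the localized points (Appendix \ref{app:crit}).

We also use the \emph{localization area}
\begin{equation}
\cA(p,\gamma)=\min\{L_xL_\tau:\ f(L_x,L_\tau)\le1/100\},
\end{equation}
which is infinite at extended points. The values at $p=0$, denoted by $\xi_0(\gamma)$ and $\cA_0(\gamma)$, are properties of the CC model alone. Appendix \ref{app:length} shows that
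\begin{equation}
\cA_0\le C\,(\xi_0\ln\xi_0)^2\qquad(\xi_0\ge2).
\label{Axi}
\end{equation}
Throughout, $c$ and $C$ denote positive numerical constants.

To define the Hall conductance, keep the nodes in the half-plane $x>\tau$. At each vertex $(k,k)$ one channel, part of $d_k$, enters the half-plane, and one channel, part of $u_k$, leaves it. At a localized point the reflection amplitudes $R_{jk}$ form a unitary matrix (Appendix \ref{app:hall}). The Hall conductance, in units of $e^2/h$, is the net number of edge channels [\onlinecite{Kit},\onlinecite{FHA}]:
\begin{equation}
\sigma_{xy}=\sum_{j<0\le k}\big(|R_{jk}|^2-|R_{kj}|^2\big).
\label{sigma}
\end{equation}

\subsection{Results}

The following statements hold for every $0<\epsilon\le1$ in the rectangle $0\le p\le1$, $|\gamma|\le1$. We have not tried to optimize the constants.

\emph{Result 1 (phase diagram).}

(a) The localized points form an open set. On it $\sigma_{xy}$ is a non-random, locally constant integer that changes sign with $\gamma$. At $p=0$ this integer is odd. The edge $p=1$ is localized with $\sigma_{xy}=0$.

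(b) Suppose that one of the couplings $J(1+\gamma)$, $J(1-\gamma)$, $J_\perp$ is at least $10^{12}$ times the sum of the other two. Then the network is localized, with $\sigma_{xy}=1$, $-1$, $0$, respectively.

(c) A connected set of extended points joins $p=\gamma=0$ to the edge $\gamma=1$. Its mirror image joins the same point to the edge $\gamma=-1$.

\emph{Result 2 (critical line).} Let $c_0=10^{-11}$, and let $p_c(\gamma)$ be the smallest $p$ for which $(p,\gamma)$ is extended.

(a) Suppose that $p>0$ and that $\cA\le c_0/p$ at either end of the segment from $(0,\gamma)$ to $(p,\gamma)$. Then the whole segment is localized, $\sigma_{xy}$ is constant and odd on it, and $\cA$ varies along it by at most a factor $10^4$.

(b) For all $\gamma$,
\begin{equation}
c_0/\cA_0(\gamma)\le p_c(\gamma)\le10^{12}\epsilon .
\label{pc}
\end{equation}
In particular, $p_c\ge c/(\xi_0\ln\xi_0)^2$ when $\xi_0\ge2$. If $\xi_0=|\gamma|^{-\nu+o(1)}$ as $\gamma\to0$, then
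\begin{equation}
p_c(\gamma)\ge|\gamma|^{2\nu+o(1)},\qquad\text{so that }\ \phi\le2\nu .
\label{2nu}
\end{equation}

(c) The dependence on $\cA_0$ in Eq.~(\ref{pc}) is optimal within the family of models. For $1-|\gamma|\le10^{-12}$ we have $c/\epsilon\le\cA_0\le C/\epsilon$ and $c_0\le p_c\cA_0\le C$.

\section{Backscattering as an imaginary frequency}
\label{sec:identity}

\subsection{An exact identity}

Consider any finite network with leads whose channels are divided into groups, which we call sheets. All channels of an ordinary node belong to one sheet. A \emph{weak node} $v$ has the form (\ref{node}) with $t^2=p_v$ and couples wires of two \emph{different} sheets. No smallness of $p_v$ is assumed. Let $S$ be the scattering matrix, and let $S^0=\bigoplus_lS^0_l$ be its value for the same phases and all $p_v=0$.

Take sheet $l$ alone, and multiply the amplitude of each passage through a weak node $v$ by a number $z_v$. The resulting scattering matrix
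\begin{equation}
S_l(\mathbf z)=\sum_{\mathbf k}S_{l,\mathbf k}\prod_vz_v^{k_v}
\end{equation}
is an analytic contraction for $|z_v|<1$. The coefficient $S_{l,\mathbf k}$ collects the paths that visit each node $v$ exactly $k_v$ times. Put $w_l(\mathbf k)=\av{\|S_{l,\mathbf k}\|^2}$. We claim that
\begin{align}
\av{\|S-S^0\|^2}&=2\sum_{l,\mathbf k}w_l(\mathbf k)\Big[1-\prod_v(1-p_v)^{k_v/2}\Big]\nonumber\\
&\le4\sum_vp_v .
\label{main}
\end{align}
The derivation has three steps.

First, we average over the other sheets. Multiply all their internal channels by a common factor $\zeta$. For $|\zeta|=1$ this does not change the distribution of the phases. The matrix $S$ is a bounded rational function of $\zeta$ in the unit disk [see Eq.~(\ref{open})], so its mean over the circle is its value at $\zeta=0$. This is the analyticity familiar from random scattering matrices [\onlinecite{MPS}]. At $\zeta=0$ a wave that leaves sheet $l$ never returns. The diagonal block $S_{ll}$ therefore obeys
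\begin{equation}
\av{S_{ll}}_{\text{other sheets}}=S_l(\mathbf r),\qquad r_v=\sqrt{1-p_v}.
\label{absorb}
\end{equation}

Second, we average over sheet $l$. The substitution $z_v\to z_ve^{i\theta_v}$ can be absorbed into the phase of the channel that leaves $v$. Averaging over the $\theta_v$ and using $S_l^0=S_l(\mathbf 1)$, we get
\begin{equation}
\av{\tr S_l^{0\dagger}S_{ll}}=\sum_{\mathbf k}w_l(\mathbf k)\prod_vr_v^{k_v}.
\label{overlap}
\end{equation}
The matrix $S_l(\mathbf z)$ is unitary when all $|z_v|=1$. Hence $\sum_{\mathbf k}w_l(\mathbf k)$ is the number of incoming channels of sheet $l$. Since $S$ and $S^0$ are unitary, the equality in Eq.~(\ref{main}) follows.

Third, we bound the mean number of visits to a node. Fix all variables except $z=z_v$ on the unit circle, and open the channel that leaves $v$. Then
\begin{equation}
S_l=S'+\frac{z\,\beta\alpha^\dagger}{1-z\kappa},\qquad|\alpha|^2=|\beta|^2=1-|\kappa|^2 .
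\label{rank1}
\end{equation}
Here $\kappa$ is the return amplitude, the vectors $\alpha^\dagger$ and $\beta$ connect the opened channel to the leads, and their norms are fixed by unitarity. For $k\ge1$ the coefficient of $z^k$ has squared norm $(1-|\kappa|^2)^2|\kappa|^{2k-2}$. Multiplying by $k$ and summing gives $1$ if $|\kappa|<1$, and $0$ otherwise. Thus
\begin{equation}
\sum_{\mathbf k}k_v\,w_l(\mathbf k)\le1 ,
\label{kac}
\end{equation}
a form of the known sum rule for mean return times [\onlinecite{GVWW}]. Now $1-\prod_vr_v^{k_v}\le\sum_vk_v(1-r_v)\le\sum_vk_vp_v$, and each weak node belongs to two sheets. This proves the inequality in Eq.~(\ref{main}).

We apply the result to a ring. Since $\big|\|t\|^{1/2}-\|t^0\|^{1/2}\big|\le\|t-t^0\|^{1/2}$, Jensen's inequality gives
\begin{equation}
|f-f^0|\le\Big(4\sum_{v\in\text{ring}}p_v\Big)^{1/4},
\label{stab}
\end{equation}
where $f^0$ refers to the decoupled sheets. This bound holds however close the sheets are to criticality.

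\subsection{The eigenvalue of the interlayer coupling}

Let the sheets be the two CC layers, and let the weak nodes be the $M$ nodes of type $P$ in a finite sample. The argument leading to Eq.~(\ref{overlap}) applies to each matrix element. For lead channels $i,j$ in the same layer it gives
\begin{equation}
\av{S^{0*}_{ji}S_{ji}}=\sum_mw_{ji}(m)\,(1-p)^{m/2},
\end{equation}
where $w_{ji}(m)$ is the mean probability of going from $i$ to $j$ in $m$ steps in one layer. The correlator of single-layer amplitudes at quasienergies differing by $\omega$ is $\sum_mw_{ji}(m)e^{i\omega m}$. Backscattering therefore acts exactly as the imaginary frequency $\omega=-\frac i2\ln(1-p)$.

The interlayer conductance $g_{12}=\|S_{21}\|^2$ obeys
\begin{equation}
\av{g_{12}}\le pM,\qquad\lim_{p\to0}\av{g_{12}}/p=M,
\label{golden}
\end{equation}
the limit being valid for $a,b<1$. For the inequality, Eq.~(\ref{absorb}) and convexity give $\av{\|S_{11}\|^2}\ge\sum_{\mathbf k}w_1(\mathbf k)\prod_v(1-p)^{k_v}$. Unitarity and Eq.~(\ref{kac}) then give $\av{g_{12}}\le pM$.

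For the limit, note that almost surely $S_{21}/\sqrt p\to\sum_v\chi_v\psi_v^\dagger$. Here $\psi_v^\dagger$ contains the amplitudes from the leads to $v$ in layer 1, and $\chi_v$ those from $v$ to the leads in layer 2. Opposite shifts of the layer-1 phases just before and after $v$ rotate only the term $v$, so cross terms average to zero.

In the notation of Eq.~(\ref{rank1}), $|\psi_v|^2=|\alpha|^2/|1-z\kappa|^2$, whose mean over $z$ is $1$ if $\alpha\ne0$. The vector $\alpha$ is rational in the phases. It does not vanish identically, because the wire through $v$ connects it to a lead. Hence $\av{|\psi_v|^2}=1$, and likewise $\av{|\chi_v|^2}=1$. The layers are independent, so Fatou's lemma gives $\liminf\av{g_{12}}/p\ge M$.

For a square sample $M=L^2$. If we grant the scaling hypothesis behind Eq.~(\ref{phi}), in the form $\av{g_{12}}=\Phi(pL^{y_\perp})$ with $0<\Phi'(0)<\infty$, then Eq.~(\ref{golden}) fixes $y_\perp=2$. This is the value used in Refs.~[\onlinecite{CD},\onlinecite{OGM}]. Our proofs do not rely on this hypothesis.

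\section{Phase diagram and the critical line}
\label{sec:diagram}

It is convenient to let $(a,b,p)$ range over the whole unit cube.

\subsection{Hall conductance}

For a fixed cell, $f$ is continuous in the parameters by dominated convergence, so the localized set is open. Appendix \ref{app:hall} shows that on this set $\sigma_{xy}$ is a non-random, locally constant integer. It equals the Fredholm index of $R$ restricted to $k\ge0$.

Reversing all channels exchanges $a$ and $b$ and transposes $R$. Hence $\sigma_{xy}$ changes sign with $\gamma$, and it vanishes at any localized point with $\gamma=0$.

At $p=1$ every wave stays on the half-links around one vertex. Then $f=0$, the matrix $R$ is diagonal, and $\sigma_{xy}=0$. At $(a,b,p)=(1,0,0)$ all waves follow the sides of elementary squares. The wave entering at $(k,k)$ passes through $(k+1,k-1)$ and $(k,k-2)$ and leaves at $(k-1,k-1)$. Up to phases $R$ is the shift $T:k\to k-1$, so $\sigma_{xy}=1$.

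Now let $p=0$. The channels $d_k$ and $u_j$ belong to the same layer only if $j-k$ is odd. Thus $R=T(R_e\oplus R_o)$, where $R_e$ and $R_o$ act on even and odd sites. The index is additive, so $\sigma_{xy}=1+\sigma_e+\sigma_o$. The integers $\sigma_e$ and $\sigma_o$ are non-random by ergodicity, and the translation by $(1,1)$ exchanges them. Therefore $\sigma_{xy}$ is odd, which completes the proof of Result 1(a).

It follows that the point $p=\gamma=0$ is extended, since otherwise $\sigma_{xy}$ would be both odd and zero. This is a network counterpart of the Lieb-Schultz-Mattis argument for spin chains [\onlinecite{AL}].

\subsection{The three phases}

Let $J_1\le2$ be the largest of the couplings $a$, $b$, $2p$, and let $J_2$ be the sum of the other two. For $J_2=0$ the network splits into strips made of two counterpropagating wires. The strips are $(u_n,d_{n+1})$, $(d_n,u_{n+1})$ or $(u_n,d_n)$, respectively, and correspond to the three dimer patterns of Ref.~[\onlinecite{BMG}]. Appendix \ref{app:length} shows that in this case
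\begin{equation}
f^0(2,L_\tau)\le12\sqrt2\,e^{-J_1L_\tau/16}.
\label{strip}
\end{equation}
Choose an even $L_\tau$ with $120\le J_1L_\tau\le124$. Then $f^0<1/100$.

We now take the strips as sheets. In all three cases, every node of the two remaining types couples two different strips. A cell contains $L_\tau$ nodes of each of the types $A$ and $B$, and $2L_\tau$ nodes of type $P$. Hence $\sum_vp_v=8L_\tau J_2$ in the ring, and Eq.~(\ref{stab}) gives
\begin{equation}
f\le\frac1{100}+\Big(3968\,\frac{J_2}{J_1}\Big)^{1/4}\le\frac1{50}
\label{three}
\end{equation}
for $J_2\le10^{-12}J_1$. Each of these three regions of the cube is thus localized. Each is convex, and they contain the points $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, where $\sigma_{xy}=1$, $-1$ and $0$. This proves Result 1(b).

\subsection{Levitation}

Fix $\epsilon$, and let $K$ be the compact set of extended points in the square $0\le p,\gamma\le1$. It contains the corner $p=\gamma=0$.

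Suppose that the connected component of this corner in $K$ misses the edge $\gamma=1$. Then $K$ is a union of two disjoint compact sets $K_1$ and $K_2$, where $K_1$ contains the corner and misses that edge. Take a fine grid, and form the union of all closed grid squares that meet $K_1$. If the grid is fine enough, this union misses both $K_2$ and the edge $\gamma=1$.

The boundary of the union then contains a path that avoids $K$ and separates the corner from the edge $\gamma=1$. Such a path starts on the edge $p=0$ and ends on the edge $\gamma=0$ or $p=1$. The integer $\sigma_{xy}$ is constant along it. But $\sigma_{xy}$ is odd at the first end and zero at the second. This contradiction, together with the symmetry $\gamma\to-\gamma$, proves Result 1(c).

\subsection{Form of the critical line}

We return to the two CC layers as sheets. A ring contains $8L_xL_\tau$ nodes of type $P$, so Eq.~(\ref{stab}) reads
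\begin{equation}
|f_p-f_0|\le(32\,p\,L_xL_\tau)^{1/4},
\label{fp}
\end{equation}
where the subscript shows the value of $p$. For $pL_xL_\tau\le c_0$ the right side is less than $1/200$. For such a cell, $f$ varies by less than $1/100$ along the segment from $(0,\gamma)$ to $(p,\gamma)$.

Under the hypothesis of Result 2(a), choose the point of the segment with the smallest $\cA$, and a cell that realizes this area. For that cell $f\le1/50$ on the whole segment, which is therefore localized. Equation (\ref{crit}) with $k=100$ gives $f\le1/100$ on the whole segment for a cell $10^4$ times larger in area. The statement about $\sigma_{xy}$ follows from Result 1(a). This proves Result 2(a).

Every line of fixed $\gamma$ contains an extended point, because $\sigma_{xy}$ cannot be odd at $p=0$ and zero at $p=1$ along a localized line. The lower bound in Eq.~(\ref{pc}) follows from Result 2(a), and the upper bound from Result 1(b). Equation (\ref{Axi}) then gives the rest of Result 2(b).

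Finally, let $1-|\gamma|\le10^{-12}$ and $p=0$. By Eq.~(\ref{three}), $f\le1/50$ for a cell of area at most $248/J_1\le496/\epsilon$. Enlarging the cell as above gives $\cA_0\le C/\epsilon$. Combined with Eq.~(\ref{pc}), this proves Result 2(c).

Result 2(a) also constrains the Anderson insulator. Wherever $\sigma_{xy}=0$, and everywhere on the zero-field axis,
\begin{equation}
\cA(p,\gamma)>c_0/p .
\end{equation}

\section{Related network models}
\label{sec:related}

\subsection{Two-channel and many-channel networks}

Reference [\onlinecite{BMG}] considers four ways of coupling two CC layers: the channels may be co- or counterpropagating, and the layers may have equal or opposite $\gamma$. These networks describe double layers, spin-degenerate Landau levels, valley mixing in graphene and random magnetic fields. Equation (\ref{fp}) uses only that there is one interlayer node per link. Hence in all four networks localization persists for $p\le c_0/\cA_0$, and the localization area changes by at most a factor $10^4$.

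The same work introduces a $p$-$q$ model with $N$ channels per wire, mixed by Haar-distributed U($N$) matrices. These matrices can be treated as additional nodes inside the layers. Each link now has $N$ weak nodes, so localization persists for $Np\le c_0/\cA_0$, with $\cA_0$ the area for the $N$-channel layers. The shift $T$ now has index $N$, so $\sigma_{xy}\equiv N\pmod2$ at $p=0$. The proof of Result 1(c) therefore applies for every odd $N$.

\subsection{A stack of layers}

Consider an infinite stack of CC layers, as in Ref.~[\onlinecite{CD}]. Adjacent layers are coupled with tunneling amplitude $t=\sqrt p$ at no more than one node per link.

Take a planar cell that realizes $\cA_0$ and enlarge both sides tenfold. By Eq.~(\ref{crit}), one layer then has $f\le10^{-3}$. A three-dimensional cell consists of this piece of layer $l$ and its tunneling nodes to layer $l+1$.

At $p=0$, waves from such a cell travel only in layers $l$ and $l+1$, and can leave the surrounding shell of 26 cells only sideways. By Eq.~(\ref{mono}), each of the two layers contributes at most $10^{-3}$. Equation (\ref{stab}) gives for the shell
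\begin{equation}
f\le2\times10^{-3}+(4\cdot26\cdot100\,p\cA_0)^{1/4}.
\end{equation}
For $p\cA_0\le10^{-14}$ this is below $1/135$, the three-dimensional threshold in Eq.~(\ref{iter}). The stack is then exponentially localized.

If $\xi_0=|\gamma|^{-\nu+o(1)}$ near $\gamma=0$, the band of extended states there has width at most $t^{1/\nu+o(1)}$. This is the upper-bound half of the law proposed by Chalker and Dohmen.

\section{Conclusions}
\label{sec:concl}

We have proved that the $p$-$q$ network has the three localized phases found in Ref.~[\onlinecite{BMG}], and that its extended states connect the strong-field limit to the point $p=\gamma=0$. The constants are uniform in the anisotropy, so the results cover the original model and the regime described by the superspin ladder. The identity (\ref{main}) shows that higher orders in the interlayer coupling, despite multifractality, cannot destroy a plateau before $p$ reaches the inverse localization area.

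Several questions remain open. We have not proved that the CC model is localized at every $\gamma\ne0$, nor that the $p$-$q$ model is localized at $\gamma=0$ for every $p>0$. Nor have we shown that the set of extended points is a curve. In particular, our arguments do not exclude that it follows one of the axes for some distance from the origin.

The equality $\phi=2\nu$ thus still rests on the scaling hypothesis, and only $\phi\le2\nu$ is proved. The exponent $\nu$ here refers to the decay of $\av{g^{1/4}}$. If it agrees with the numerical value, the bound is $\phi\le5.2$. The inequality (\ref{pc}) itself assumes no power law, and it would also apply under marginal scaling [\onlinecite{DSG}].

\appendix

\section{Conductance inequalities}
\label{app:crit}

Here the network may be any locally finite directed graph with unitary nodes and independent uniform channel phases. The node matrices may be fixed or independently random. The argument is a version of the finite-volume fractional moment criteria [\onlinecite{ASFH}].

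A finite set $W$ of nodes, called a sample, has a unitary scattering matrix for almost all phases. Open a set of internal channels, and reconnect them with a common extra factor $\zeta$. Then
\begin{equation}
S(\zeta)=S_{oo}+\zeta S_{oc}(1-\zeta S_{cc})^{-1}S_{co},
\label{open}
\end{equation}
where the four blocks form a unitary matrix. By flux conservation this rational function is a contraction in the unit disk, so it has no poles in the closed disk. A uniformly distributed $\zeta$ on the circle reproduces the original ensemble. At $\zeta=0$ the channels are cut and absorb all flux.

Let $X$ and $Y$ be disjoint sets of nodes that are not joined by any channel. Let $t_W(X,Y)$ be the block of the scattering matrix of $W$ from the channels that start in $X$ to those that end in $Y$. Put
\begin{equation}
F_W(X,Y)=\av{\|t_W(X,Y)\|^{1/2}}.
\end{equation}
We omit the subscript when $W$ is the complement of $X\cup Y$. If in addition $X$ is finite, as many channels enter $X$ as leave it, and unitarity gives $F(X,Y)=F(Y,X)$.

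\subsection{Three rules}

\emph{(i) Cutting channels does not increase $\av{\|t\|^{1/2}}$ for any block $t$.} Indeed, $\|t(\zeta)\|^{1/2}$ is subharmonic, so its value at $\zeta=0$ is at most its mean over the circle.

\emph{(ii) Moving nodes into the contacts does not decrease $F$:} $F_W(X,Y)\le F_{W\setminus(X\cup Y)}(X,Y)$.

To see this, write $t_W=t_{W\setminus X}Z$. The matrix $Z$ maps the injected amplitudes to the amplitudes on the channels from $X$ into $W\setminus X$. Its rows $Z_0$ for the channels from $X\setminus W$ form a coordinate projection.

Put a common phase $\zeta$ on the remaining channels, which start in $X\cap W$. Their rows are $Z_1=\sum_{n\ge1}\zeta^nD^{n-1}E$, where $D$ is the return matrix and $E$ is the injection matrix. Unitarity gives $DD^\dagger+EE^\dagger\le1$. The mean of $Z_1Z_1^\dagger$ over $\zeta$ is therefore at most
\begin{equation}
\sum_{n\ge0}D^n(1-DD^\dagger)D^{\dagger n}\le1,
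\end{equation}
and the mean of $Z_0Z_1^\dagger$ vanishes. So the mean of $\|t_W\|^2$ over $\zeta$ is at most $\|t_{W\setminus X}\|^2$. Jensen's inequality gives the claim for $X$, and the transposed argument applies to $Y$.

Rules (ii) and (i), applied in this order, give for every sample
\begin{equation}
F_W(X,Y)\le F(X,Y).
\label{mono}
\end{equation}
Moreover, $\|t\|^{1/2}$ is subadditive when $t$ is split into blocks. Hence $F$ is subadditive in each contact.

\emph{(iii) Series rule.} Let $X\subset\Lambda$ and $Y\subset\Lambda^c$. Suppose that no channel joins $X$ to $\Lambda^c$ or $\Lambda$ to $Y$. Then
\begin{equation}
F(X,Y)\le5\,F(X,\Lambda^c)\,F(\Lambda,Y).
\label{series}
\end{equation}

To prove this, put a common phase $\zeta$ on the channels from $\Lambda$ to $\Lambda^c$. Then $t=\zeta t_2Gt_1$ with $G=(1-\zeta r_1r_2)^{-1}$. Here $t_i$ and $r_i$ are the transmission and reflection matrices of the two independent parts. We need a bound with no factor of the number of channels. Such bounds are due to Ref.~[\onlinecite{AENSS}], and a version for the disk appears in Ref.~[\onlinecite{OAI}]. The following proof gives an explicit constant.

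For any vector $x$, the function $x^\dagger Gx$ has a nonnegative real part in the disk and equals $|x|^2$ at the origin. Its square root has argument at most $\pi/4$ in modulus. The mean value property and Fatou's lemma give
\begin{equation}
\av{|x^\dagger Gx|^{1/2}}_\zeta\le\sqrt2\,|x|.
\end{equation}
For unit vectors $x$ and $y$, polarization expresses $x^\dagger Gy$ through the four vectors $x+i^ky$, whose squared norms add up to 8. After rescaling we obtain
\begin{equation}
\av{|x^\dagger Gy|^{1/2}}_\zeta\le4\,|x|^{1/2}|y|^{1/2}.
\label{scalar}
\end{equation}

Let $\eta$ and $\eta'$ be independent standard complex Gaussian vectors. The singular value decomposition and the concavity of $s^{1/4}$ give, for any matrix $t$,
\begin{align}
\av{|\eta^\dagger t\eta'|^{1/2}}_{\eta,\eta'}&\ge\Gamma(5/4)^2\|t\|^{1/2},\nonumber\\
\av{|t\eta|^{1/2}}_\eta&\le\|t\|^{1/2}.
\end{align}
Insert $x=t_2^\dagger\eta$ and $y=t_1\eta'$ in Eq.~(\ref{scalar}). This yields $\av{\|t\|^{1/2}}_\zeta\le4\Gamma(5/4)^{-2}\|t_1\|^{1/2}\|t_2\|^{1/2}$. The constant is less than 5, and independence gives Eq.~(\ref{series}).

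\subsection{The localization criterion}

Suppose that the nodes are divided into finite cells labeled by $\mathbb Z^d$, and that channels join only equal or adjacent cells, diagonal neighbors included. Let $Q_n(y)$ be the cube of $(2n+1)^d$ cells centered at $y$, and put
\begin{equation}
f_{(n)}=\sup_yF\big(Q_0(y),Q_n(y)^c\big).
\end{equation}
Apply Eq.~(\ref{series}) with $X=Q_0(y)$, $\Lambda=Q_1(y)$ and $Y=Q_{n+1}(y)^c$. By subadditivity and Eq.~(\ref{mono}), $F(\Lambda,Y)\le3^df_{(n)}$. Induction gives
\begin{equation}
f_{(n)}\le\frac{(5\cdot3^df_{(1)})^n}{5\cdot3^d}.
\label{iter}
\end{equation}

In the plane $f_{(1)}=f(L_x,L_\tau)$. A cell enlarged $k$ times consists of $k^2$ small cells $y$, and each $Q_k(y)$ lies within the outer boundary of the large ring. Thus $f(kL_x,kL_\tau)\le k^2f_{(k)}$, which is Eq.~(\ref{crit}).

The same covering gives $f(L,L)\le L^2f_{(n)}$ with $n=\lfloor L/\max(L_x,L_\tau)\rfloor-1$. Hence $\xi<\infty$ at localized points. The converse is immediate.

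\section{The reflection matrix of a half-plane}
\label{app:hall}

Fix a cell with $f<1/45$, so that $f_{(n)}$ decays exponentially. Let $W_n$ be the part of $Q_n(0)$ in the half-plane $x>\tau$. Let $R^{(n)}$ be its reflection matrix between the channels at the vertices $(k,k)$, extended by zeros.

Multiply the phases of all nodes in $W_{n+1}\setminus W_n$ by a common $\zeta$. As in Eq.~(\ref{absorb}), the average of $R^{(n+1)}$ over these phases is $R^{(n)}$. Each column $R^{(n)}e_k$ is thus a bounded martingale, once $W_n$ contains channel $k$. It converges almost surely and in mean square to a vector $Re_k$. The limit does not depend on the sequence of samples, since any two sequences can be interlaced.

Let the vertex $(k,k)$ lie in $Q_m(0)$. The missing flux $1-|R^{(n)}e_k|^2$ leaves through the boundary of $Q_n(0)$. This flux is at most 1, so it is bounded by its own fourth root. By Eq.~(\ref{mono}) its mean is at most $f_{(n-m)}$. Orthogonality of martingale increments now gives
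\begin{equation}
|Re_k|=1,\qquad\av{|Re_k-R^{(n)}e_k|^2}\le f_{(n-m)} .
\label{conv}
\end{equation}
The same holds for the rows. A contraction whose rows and columns are all unit vectors is unitary. Equation (\ref{mono}) also gives $\av{|R_{jk}|^2}\le f_{(s-1)}$ when the two vertices are $s\ge2$ cells apart. Hence the sum (\ref{sigma}) converges absolutely, almost surely and in the mean.

The remaining steps are standard [\onlinecite{Kit}]. Let $R_+$ be the restriction of $R$ to $k\ge0$. By unitarity,
\begin{equation}
\sigma_{xy}=\tr(1-R_+^\dagger R_+)-\tr(1-R_+R_+^\dagger).
\end{equation}
The nonzero eigenvalues of $R_+^\dagger R_+$ and $R_+R_+^\dagger$ coincide. Therefore $\sigma_{xy}=\dim\ker R_+-\dim\ker R_+^\dagger$, which is the Fredholm index. By unitarity it does not depend on the position of the cut. It is thus invariant under translations along the boundary, and non-random by ergodicity.

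Finally, the same cell satisfies $f\le\text{const}<1/45$ in a neighborhood of the given parameters. All the bounds above are uniform there. Each $\av{|R^{(n)}_{jk}|^2}$ is continuous in $(a,b,p)$, so by Eq.~(\ref{conv}) the mean of the sum (\ref{sigma}) is continuous. Being an integer, it is locally constant.

\section{Strips and the asymptotic localization length}
\label{app:length}

Divide the outer channels of a ring into four groups, according to the side through which they leave. For the right side, apply rule (ii) with $X=\{x<L_x\}$ and $Y=\{x\ge2L_x\}$, and treat the other sides in the same way. This gives
\begin{equation}
f\le F_{\rm right}+F_{\rm left}+F_{\rm top}+F_{\rm bottom}.
\label{four}
\end{equation}
Each term describes transmission across a rectangle one cell thick and three cells wide, with absorbing sides.

\subsection{Proof of Eq.~(\ref{strip})}

Let $L_x=2$. A strip has width at most 2, so $F_{\rm right}=F_{\rm left}=0$. Each of the other two terms involves at most six strips. By rule (i), each strip contributes at most $\av{\mathcal T^{1/4}}$. Here $\mathcal T$ is the transmission probability of $m$ scatterers in series, each with reflection probability $\rho$, and $m\rho=J_1L_\tau/2$.

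For $\rho=1$ there is nothing to prove. For $\rho<1$, the transfer matrix $\mathcal M$ of the strip has operator norm at most $2/\sqrt{\mathcal T}$. Apply it to a unit vector $v$ that carries no current. Each scatterer multiplies the norm of this vector by $|1+\sqrt\rho\,e^{i\theta}|/\sqrt{1-\rho}$, with independent uniform angles $\theta$. Hence $\av{\mathcal T^{1/2}}\le2\av{|\mathcal Mv|^{-1}}=2\lambda^m$, where
\begin{equation}
\lambda=\sqrt{1-\rho}\,\sum_{k\ge0}\Big[\frac{(1/2)_k}{k!}\Big]^2\rho^k\le(1-\rho)^{1/4}.
\end{equation}
The inequality follows by comparing coefficients with those of $(1-\rho)^{-1/4}$, using $(k+\frac12)^2\le(k+\frac14)(k+1)$. Thus $\av{\mathcal T^{1/4}}\le\sqrt2\,e^{-m\rho/8}$, and Eq.~(\ref{strip}) follows.

\subsection{Proof of Eq.~(\ref{Axi})}

Let $p=0$ and $L_x=L_\tau=L$. Each term in Eq.~(\ref{four}) involves at most $9L^2$ amplitudes. Let $t_{ji}$ be a nonzero one. Its two channels belong to the same layer, and a layer has one channel per period crossing a given line in a given direction. The channels $i$ and $j$ are therefore related by a translation symmetry of the network.

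Place $n$ translated copies of the rectangle in series, so that channel $j$ of each is channel $i$ of the next. Cut all other channels between the copies. The amplitude across the chain is then a product of $n$ independent copies of $t_{ji}$. The chain has length $nL$, so it connects the two contacts of a ring with cells of side $nL$. Rule (i) and Eq.~(\ref{mono}) give
\begin{equation}
\av{|t_{ji}|^{1/2}}^n\le f(nL,nL).
\end{equation}
Letting $n\to\infty$, we find $\av{|t_{ji}|^{1/2}}\le e^{-L/\xi_0}$. Consequently
\begin{equation}
f(L,L)\le36L^2e^{-L/\xi_0}.
\end{equation}
For $\xi_0\ge2$ the right side is below $1/100$ at some even $L\le C\xi_0\ln\xi_0$. This proves Eq.~(\ref{Axi}).

\end{document}
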